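\documentclass[a4paper,10pt]{scrartcl}
\usepackage[top=3cm,bottom=3.4cm,width=14.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Pas}{$\Pr$-a.s.\ }
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\title{\large Eigenvector localization in the random conductance model\\
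at and beyond the critical exponent $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.5cm}
\begin{abstract}
We consider the Dirichlet eigenvectors of the random conductance Laplacian in a box of radius $n$ in $\Z^d$, $d\ge2$, for positive i.i.d.\ conductances with distribution function $F$. Flegel proved that any fixed number of lowest eigenvectors localize in single sites if $F$ varies regularly at zero with index $\gamma<1/4$ and obeys a Lipschitz-type condition. We keep only a weaker form of the latter condition and show that the principal eigenvector localizes in probability if and only if $a^{-1/4}F(a)\to\infty$ as $a\to0$. For almost sure localization we find the threshold, which contains an iterated logarithm, together with its exact constant. If $F(a)=a^{\gamma+o(1)}$ with $0<\gamma<1/4$, then with high probability all but a vanishing fraction of the first $n^{d/(1+4\gamma)-\eps}$ eigenvectors localize in single sites. Single-site eigenvectors persist for all $\gamma<1/2$, even when the lowest eigenvectors homogenize. The proofs combine path arguments, the quenched invariance principle, spectral averaging and fractional moments.
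\end{abstract}

\tableofcontents

\section{Introduction}
Two kinds of eigenvectors compete at the edge of the Dirichlet spectrum of the random conductance Laplacian
\begin{align*}
(\mathcal L_{\boldsymbol w}f)(x)=\sum_{y\colon y\sim x}w_{xy}\,(f(y)-f(x))\qquad(x\in\Z^d).
\end{align*}
Some spread over the whole domain and resemble eigenfunctions of a continuum Laplacian. Others sit on a trap, that is, on a site whose incident conductances are all small. Let the conductances be i.i.d.\ with distribution function $F$, and let $\gamma=\sup\{q\ge0\colon\E[w^{-q}]<\infty\}$. Flegel \cite{F1,F2} showed under regularity assumptions that for $\gamma<1/4$ and fixed $k$ the first $k$ eigenvectors sit on traps. For $\gamma>1/4$ and $\E[w]<\infty$ they homogenize \cite{FHS,NSS}.

This paper extends the localization result in three directions. First, we resolve the transition itself. Under a single regularity condition,
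\begin{align*}
a^{-1/4}F(a)\to\infty&\iff\text{the principal eigenvector localizes in probability,}\\
a^{-1/4}F(a)\to0&\iff\text{the principal eigenvector homogenizes in probability,}
\end{align*}
and we determine the finer threshold for almost sure localization. Second, we pass from a fixed number of eigenvectors to a power of the volume. Third, we show that single-site localization does not end at $\gamma=1/4$. For $1/4<\gamma<1/2$ the deepest traps still carry eigenvectors, which now lie higher up in the spectrum.

Sections \ref{sec:model} and \ref{sec:results} contain the setting and the results. We relate them to the literature in Section \ref{sec:lit} and outline the arguments in Section \ref{sec:survey}. Sections \ref{sec:perc}, \ref{sec:BC} and \ref{sec:path} provide the percolation estimates, the Borel-Cantelli arguments and the path argument. The lowest eigenvectors are treated in Section \ref{sec:first} and the higher ones in Section \ref{sec:higher}.

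\subsection{Model and main objects}\label{sec:model}
Let $d\ge2$. The nearest-neighbor edges $e$ of $\Z^d$ carry i.i.d.\ conductances $w_e\in(0,\infty)$ with law $\Pr$, and $F(a)=\Pr[w_e\le a]$. Nothing is assumed about the upper tail. Let $B_n=[-n,n]^d\cap\Z^d$ and $B_n(x)=x+B_n$. We identify $\ell^2(A)$ with the real functions on $\Z^d$ that vanish outside $A$, and $\|\cdot\|$ denotes the $\ell^2$-norm or the operator norm. For an edge $e=\{x,y\}$ with a fixed orientation, put $\nabla_ef=f(x)-f(y)$ and $b_e=(\delta_x-\delta_y)\one_{B_n}$. On $\ell^2(B_n)$, the operator $-\mathcal L_{\boldsymbol w}$ with zero Dirichlet condition and its energy are
\begin{align*}
H=\sum_ew_e\,b_eb_e^{\mathsf T},\qquad\En(f)=\langle f,Hf\rangle=\sum_ew_e(\nabla_ef)^2 .
\end{align*}
Let $\lambda_1^{(n)}<\lambda_2^{(n)}\le\dots$ be the eigenvalues of $H$, and let $\psi_1^{(n)}\ge0,\psi_2^{(n)},\dots$ be any corresponding orthonormal eigenbasis.

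The local speed measure $\pi_z=\sum_{x\sim z}w_{zx}$ has distribution function $F_\pi$. Its ordered values in $B_n$ are $\pi_{1,B_n}\le\pi_{2,B_n}\le\dots$, and they are attained at the sites $z_{(1,n)},z_{(2,n)},\dots$.

Let $X$ be the random walk generated by $\mathcal L_{\boldsymbol w}$ and started at the origin. By the quenched invariance principle \cite[Theorem 1.1]{ABDH}, there is a deterministic $\sigma\in(0,\infty)$ such that, for almost every environment, $(X_{n^2t}/n)_{t\ge0}$ converges in law to a Brownian motion with covariance matrix $\sigma^2\,\mathrm{Id}$. Let $\Lambda_1<\Lambda_2\le\dots$ be the Dirichlet eigenvalues of $-\frac{\sigma^2}2\Delta$ in $Q=(-1,1)^d$, with orthonormal eigenfunctions $\varphi_1\ge0,\varphi_2,\dots$. We compare lattice and continuum functions through the isometry
\begin{align*}
\iota_n\colon\ell^2(\Z^d)\to L^2(\R^d),\qquad(\iota_nf)(v)=n^{d/2}f(\lfloor nv\rfloor).
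\end{align*}

The constants $c,C\in(0,\infty)$ are deterministic and may change from line to line. They depend only on $d$, $F$ and fixed parameters such as $\eps$ and $\delta$. We write $s\preceq t$ if $s\le C(\log n)^Ct$. Throughout, $n$ is assumed to be large.

\subsection{Main results}\label{sec:results}
The following condition is in force in the whole paper.

\begin{ass}\label{ass}
There are $a^*,\kappa\in(0,\infty)$ such that $F(a^*)>0$ and $F(ab)\ge b^\kappa F(a)$ whenever $0<a\le a^*$ and $0<b\le1$.
\end{ass}

In other words, $\log F$ is a $\kappa$-Lipschitz function of $\log a$ for $a\le a^*$. Hence $F$ is absolutely continuous on $[0,a^*]$, and for $a\le a^*$ and $b\le1$,
\begin{align}\label{eq:reg}
aF'(a)\le\kappa F(a)\ \text{ a.e.},\qquad F_\pi(ab)\ge b^{2d\kappa}F_\pi(a),\qquad cF(a)^{2d}\le F_\pi(a)\le F(a)^{2d}.
\end{align}
To obtain the second bound, remove the factors $1/b$ from the event $\{\sum_iw_i/b\le a\}$ one at a time, conditioning on the other summands (cf.\ \cite[Lemma 5.7]{F1}). The lower bound in the third follows from $F_\pi(a)\ge F(a/(2d))^{2d}$.

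The first theorem makes no assumption on $\gamma$. It says that the type of the lowest eigenvectors is decided by comparing the deepest traps with $\Lambda_1n^{-2}$.

\begin{thm}[Localization or homogenization]\label{thm:first}
Let Assumption \ref{ass} hold.
\begin{enumerate}[label=(\roman*)]
\item Fix $k$ and let $\nu_k^{(n)}$ be the $k$th smallest of the $2k$ numbers $\pi_{j,B_n}$, $\Lambda_jn^{-2}$ $(1\le j\le k)$. Then $\lambda_k^{(n)}/\nu_k^{(n)}\to1$ $\Pr$-a.s.
\item For every $\eps\in(0,1/2)$ there is $\delta>0$ such that \Pas for $n$ large enough the following holds. For all $k\le n^\delta$ with $\pi_{k,B_n}\le(1-\eps)\Lambda_1n^{-2}$,
\begin{align}\label{eq:loc}
\psi_k^{(n)}(z_{(k,n)})^2\ge1-n^{-\frac1{2\kappa}+\eps}\qquad\text{and}\qquad1-n^{-\frac1{2\kappa}+\eps}\le\frac{\lambda_k^{(n)}}{\pi_{k,B_n}}\le1 .
\end{align}
\item $\Pr$-a.s., $\iota_n\psi_1^{(n)}\to\varphi_1$ in $L^2(\R^d)$ along every subsequence on which $\liminf n^2\pi_{1,B_n}>\Lambda_1$.
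\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:prooffirst}. The convergence in (iii) forces $\|\psi_1^{(n)}\|_\infty\to0$, so it excludes localization in any site. In terms of the law of the conductances we obtain the following criteria, which are derived in Section \ref{sec:proofcor}. Put
\begin{align*}
\vartheta(a)=\frac{F_\pi(a)}{a^{d/2}\log\log(1/a)},\qquad\vartheta_{\mathrm c}=(4\Lambda_1)^{-d/2}.
\end{align*}

\begin{cor}[Sharp criteria]\label{cor}
Let Assumption \ref{ass} hold. All limits in $a$ are taken as $a\downarrow0$.
\begin{enumerate}[label=(\alph*)]
\item $\psi_1^{(n)}(z_{(1,n)})\to1$ in probability if and only if $a^{-1/4}F(a)\to\infty$. Further, $\iota_n\psi_1^{(n)}\to\varphi_1$ in probability if and only if $a^{-1/4}F(a)\to0$.
\item If $\liminf\vartheta(a)>\vartheta_{\mathrm c}$, then $\psi_1^{(n)}(z_{(1,n)})\to1$ $\Pr$-a.s. If $\limsup\vartheta(a)<\vartheta_{\mathrm c}$, then $\liminf_n\|\psi_1^{(n)}\|_\infty=0$ $\Pr$-a.s.
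\item Let $a^{-d/2}F_\pi(a)\to\theta\in(0,\infty)$. Then $n^2\lambda_1^{(n)}$ converges in law to $\min(W,\Lambda_1)$, where $\Pr[W>\zeta]=\exp(-\theta(4\zeta)^{d/2})$. Moreover, $\|\psi_1^{(n)}\|_\infty$ converges in law to a Bernoulli variable with mean $1-\exp(-\theta/\vartheta_{\mathrm c})$.
\end{enumerate}
\end{cor}

For example, let $F(a)=a^{1/4}(\log\log(1/a))^q$ near zero, so that $\gamma=1/4$. For $q>1/(2d)$ the principal eigenvector localizes almost surely. For $0<q<1/(2d)$ it localizes in probability but not almost surely. For $q=0$ localization and homogenization both have positive limiting probability.

Our second theorem reaches eigenvalues far above $n^{-2}$. We say that a site $z$ \emph{carries an $\eta$-localized eigenvector} if $H$ has a simple eigenvalue $E$ with $|E/\pi_z-1|\le\eta$ whose normalized eigenvector $\psi$ satisfies $\psi(z)^2\ge1-\eta$.

\begin{thm}[Localization of higher eigenvectors]\label{thm:higher}
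Let Assumption \ref{ass} hold, and let $F(a)=a^{\gamma+o(1)}$ as $a\downarrow0$ with $0<\gamma<1/2$. Put
\begin{align*}
\beta=\begin{cases}d/(1+4\gamma)&\text{if }\gamma\le1/4,\\ d(1-2\gamma)&\text{if }\gamma\ge1/4.\end{cases}
\end{align*}
For every $\eps>0$ there is $c>0$ such that for $n$ large enough and each $1\le k\le n^{\beta-\eps}$ the following holds with probability at least $1-n^{-c}$.
\begin{enumerate}[label=(\roman*)]
\item All but at most $kn^{-c}$ of the sites $z_{(1,n)},\dots,z_{(k,n)}$ carry an $n^{-c}$-localized eigenvector.
\item If $\gamma<1/4$, then $\|\psi_j^{(n)}\|_\infty^2\ge1-n^{-c}$ for all but at most $kn^{-c}$ indices $j\le k$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:higher}. For fixed $k$ and large $n$ there are no exceptional sites. Thus for every $\gamma\in(0,1/2)$ the deepest trap carries a localized eigenvector with high probability. If $\gamma>1/4$, its eigenvalue is $n^{-1/(2\gamma)+o(1)}\gg n^{-2}$, so its index diverges by Theorem \ref{thm:first}(i).

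\begin{remark}[What is not proved]
Theorem \ref{thm:higher} is not an almost sure statement, and we do not prove that $\beta$ or the bound $\gamma<1/2$ is optimal. Corollary \ref{cor}(b) leaves out the laws with $\liminf\vartheta\le\vartheta_{\mathrm c}\le\limsup\vartheta$.
\end{remark}

\subsection{Comparison with former results}\label{sec:lit}
The closest results are \cite[Theorem 1.8]{F1} for $k=1$ and its extension to fixed $k$ in \cite{F2}. To our knowledge, the latter is the strongest previous localization theorem for this problem. Both require Assumption \ref{ass} with $\kappa=1$, continuity of $F$, regular variation with index $\gamma<1/4$, and a further condition if $\gamma=0$. They bound the mass outside $z_{(k,n)}$ by a power $n^{-\eps_1/4}$ with $\eps_1<1$.

Under these hypotheses $F(a)\ge a^{1/4-c}$ near zero. Lemma \ref{lem:deep}(ii) then gives $\pi_{k,B_n}=o(n^{-2})$ for all $k\le n^\delta$ if $\delta$ is small. Theorem \ref{thm:first}(ii) therefore contains both results. It improves the error to $n^{-1/2+\eps}$ and holds simultaneously for polynomially many eigenvectors.

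Almost sure spectral homogenization holds if $\E[w]$ and $\E[w^{-1/4}]$ are finite, by the work of Neukamm, Sch\"affner and Schl\"omerkemper \cite{NSS} and of Flegel, Heida and Slowik \cite{FHS}. These results do not need Assumption \ref{ass}. Their moment condition implies $a^{-1/4}F(a)\to0$, so they do not enter the critical window of Corollary \ref{cor}. For Bouchaud's trap model, Mourrat \cite{Mou} found an analogous transition in the exponent of the principal eigenvalue. The competition between trapping and diffusion also governs the annealed return probabilities studied by Fontes and Mathieu \cite{FM}.

Several of our tools are adapted from earlier work. The path argument descends from \cite{BKM} and \cite[Section 4]{F1}, and extending functions from a percolation cluster to the lattice is a familiar device in homogenization, see e.g.\ \cite{AD}. Lemmas \ref{lem:min} and \ref{lem:LIL} sharpen arguments from \cite[Lemmas 2.6, 2.7 and 5.2]{F1}. Section \ref{sec:higher} uses spectral averaging \cite{SW}, Wegner's estimate \cite{Weg} and the fractional moment method of Aizenman and Molchanov \cite{AM}. Its guiding principle is Mott's comparison of tunneling amplitudes with level spacings, which Alt, Ducatez and Knowles \cite{ADK} made rigorous for the Erd\H os-R\'enyi graph.

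\subsection{Survey on proofs}\label{sec:survey}
For Theorem \ref{thm:first} we split $B_n$ into a small set of deep traps and the rest. The cross term in the energy is small relative to the two diagonal terms. This compares all eigenvalues at once and does not use the sign of the eigenvectors. Away from the traps, functions of low energy are precompact after rescaling, and the invariance principle identifies their limits.

For Theorem \ref{thm:higher} the rest of the box no longer has a spectral gap above the energies of interest. The following heuristic explains the exponent. Below an energy $\lambda$ there are about
\begin{align}\label{eq:K}
K=n^dF(\lambda)^{2d}\ \text{ traps}\qquad\text{and}\qquad K'=n^d\lambda^{d/2}\ \text{ diffusive modes.}
\end{align}
In units of $\lambda$, the level spacing is $1/(K+K')$ and the tunneling amplitude between distant traps is at most about $\lambda^{d/2}$. One thus expects localization if $(K+K')\lambda^{d/2}\ll1$, which amounts to $K\ll n^\beta$.

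To prove this, we condition on everything except the values of the weak conductances around the traps. The resolvent is then governed by a matrix of Anderson type whose random potential consists of the \emph{resistances} $1/w_e$. Assumption \ref{ass} bounds their densities on the right scale. Since we only aim at most traps, it suffices to control the hopping terms in operator norm. No off-diagonal heat kernel bound is needed.

\section{Percolation results}\label{sec:perc}
For $a>0$, the \emph{$a$-clusters} are the connected components of the graph on $\Z^d$ formed by the edges with $w_e>a$. Let $\T_a$ be the union of the finite $a$-clusters and $\D_a=\Z^d\setminus\T_a$. The set $\T_a$ increases with $a$ and contains every site with $\pi_z\le a$. Edges between $\T_a$ and $\D_a$ have conductance at most $a$.

A \emph{contour} around $x$ is the edge boundary of a finite connected set $A\ni x$ with connected complement. It has at least $\diam A$ edges, where the diameter refers to $|\cdot|_\infty$. The star $\mathfrak N_x$ of edges incident to $x$ is the only contour around $x$ with at most $2d$ edges. By Peierls' bound, at most $C_{\mathrm P}^j$ contours around $x$ have $j$ edges, where $C_{\mathrm P}=C_{\mathrm P}(d)$, see e.g.\ \cite{LM}. The edge boundary of any finite connected set contains a contour that encloses the set.

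We fix $0<\xi\le\min(a^*,1)$ such that $C_{\mathrm P}F(\xi)\le1/2$ and $1-F(\xi)$ exceeds the critical probability of bond percolation. Then $\C:=\D_\xi$ is \Pas the unique infinite $\xi$-cluster, and we write $d_\C$ for its graph distance. The \emph{hole} $\mathscr H(x)$ is the component of $x$ in $\T_\xi$ with respect to all lattice edges. For $x\in\C$ it is empty and has diameter zero.

\begin{lem}\label{lem:peierls}
For $a\le a'\le\xi$ and $m\ge1$ we have $\Pr[\diam\mathscr H(x)\ge m]\le C2^{-m}$ and
\begin{align*}
\Pr[x\in\T_a]\le CF(a)^{2d},\qquad\Pr[x\in\T_a,\ x\text{ has a neighbor in }\T_{a'}]\le CF(a)^{2d}F(a').
\end{align*}
\end{lem}
\begin{proof}
If $\diam\mathscr H(x)\ge m$, then some finite union of finite $\xi$-clusters is connected, contains $x$ and has diameter at least $m$. Hence $x$ is surrounded by a contour of at least $m$ edges with conductances at most $\xi$. Summing over contours gives the first bound.

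If $x\in\T_a$, then some contour around $x$ has all conductances at most $a$. The star contributes $F(a)^{2d}$ to the probability, and all other contours together contribute at most $CF(a)^{2d+1}$. Suppose that the contour is the star and that a neighbor $y$ lies in $\T_{a'}$. A contour around $y$ with $j$ edges has at least $\max(1,j-2d)$ edges outside $\mathfrak N_x$. The probability of this case is therefore at most $F(a)^{2d}\sum_jC_{\mathrm P}^jF(a')^{\max(1,j-2d)}\le CF(a)^{2d}F(a')$.
\end{proof}

Put $r_x=\diam\mathscr H(x)+3$. Let $R_x$ be the maximum of $|B_{r_x}|$ and of all distances $d_\C(y,y')$ with $y,y'\in\C\cap B_{r_x}(x)$. The field $(R_x)$ is stationary and ergodic.

\begin{lem}\label{lem:R}
We have $\Pr[R_0>t]\le C\exp(-ct^{1/d})$. In particular, the event
\begin{align*}
\Omega_n=\{R_x\le(\log n)^{2d}\text{ for all }x\in B_{2n}\}
\end{align*}
has probability at least $1-C\mathrm e^{-c(\log n)^2}$ and occurs \Pas for $n$ large enough.
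\end{lem}
\begin{proof}
By \cite[Theorem 1.1]{AP}, $\Pr[y,u\in\C,\ d_\C(y,u)>C|y-u|_1]\le C\mathrm e^{-c|y-u|_1}$. Let $B'=B_m((3m,0,\dots,0))$. By this bound and Lemma \ref{lem:peierls}, the following hold outside an event of probability $C\mathrm e^{-cm}$: we have $r_0\le m$, the box $B'$ meets $\C$, and $d_\C(y,u)\le Cm$ for all $y\in\C\cap B_m$ and $u\in\C\cap B'$. The triangle inequality then gives $R_0\le Cm^d$.
\end{proof}

\section{Borel-Cantelli arguments}\label{sec:BC}
The variables $\pi_z$ are independent along any set of pairwise non-adjacent sites, for instance along the sites with even $|z|_1$, which we call even.

Fix $\delta\in(0,1/10)$. Given $n$, let $N$ be the power of two with $N\le n<2N$. Choose levels $a_0<a_1<a_2\le\xi$, depending only on $N$, such that
\begin{align*}
F(a_0)^{2d}=N^{-d+2\delta},\qquad F(a_1)^{2d}=N^{-d+3\delta},\qquad F(a_2)=N^{-4\delta}.
\end{align*}
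Assumption \ref{ass} yields
\begin{align}\label{eq:ratios}
a_0/a_1\le N^{-\delta/(2d\kappa)},\qquad a_1/a_2\le N^{-(1/2-5\delta)/\kappa}.
\end{align}

\begin{lem}\label{lem:deep}
\Pas for $n$ large enough:
\begin{enumerate}[label=(\roman*)]
\item $|\T_{a_1}\cap B_n|\le N^{4\delta}$, and no site of $\T_{a_1}\cap B_n$ has a neighbor in $\T_{a_2}$;
\item at least $n^\delta+1$ sites of $B_n$ satisfy $\pi_z\le a_0$;
\item if $z,z'\in B_n$ are distinct and $\pi_z\le\pi_{z'}\le a_0$, then $\pi_z\le(1-N^{-5\delta})\pi_{z'}$.
\end{enumerate}
\end{lem}
\begin{proof}
We check that (i) and (iii) for the box $B_{2N}$, and (ii) for the box $B_N$ with $(2N)^\delta+1$ sites, fail with probability at most $CN^{-\delta}$. This is summable over powers of two.

For (i), use Lemma \ref{lem:peierls} and Markov's inequality. For (ii), the number of even sites of $B_N$ with $\pi_z\le a_0$ is binomial with mean at least $cN^{2\delta}$, and Chebyshev's inequality applies. In (iii), adjacent pairs are excluded by (i). For a non-adjacent pair we condition on $\pi_{z'}$ and use \eqref{eq:reg} to get
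\begin{align*}
\Pr\bigl[(1-N^{-5\delta})\pi_{z'}<\pi_z\le\pi_{z'}\le a_0\bigr]\le CN^{-5\delta}F_\pi(a_0)^2\le CN^{-2d-\delta}.
\end{align*}
There are at most $CN^{2d}$ pairs.
\end{proof}

\begin{lem}\label{lem:min}
For finite $A\subset\Z^d$ we have $\Pr[\min_A\pi>a]\ge(1-F_\pi(a))^{|A|}$. As $n\to\infty$ and $a\to0$,
\begin{align*}
\Pr[\pi_{1,B_n}>a]=\exp\bigl(-(1+o(1))|B_n|F_\pi(a)\bigr).
\end{align*}
\end{lem}
\begin{proof}
The events $\{\pi_z>a\}$ are increasing, so the lower bounds follow from the Harris-FKG inequality. For the upper bound fix $m$. The box $B_n$ contains $(1+o(1))|B_n|/(m+1)^d$ disjoint and pairwise non-adjacent cubes with $m^d$ sites each. By inclusion-exclusion and \eqref{eq:reg}, each cube contains a site with $\pi_z\le a$ with probability at least
\begin{align*}
m^dF_\pi(a)-m^{2d}F(a)^{4d-1}=(1-o(1))\,m^dF_\pi(a).
\end{align*}
These events are independent, and $m$ can be taken arbitrarily large.
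\end{proof}

\begin{lem}\label{lem:LIL}
Let $\zeta>0$. If $\liminf_{a\downarrow0}\vartheta(a)>(4\zeta)^{-d/2}$, then $\limsup_nn^2\pi_{1,B_n}\le\zeta$ $\Pr$-a.s. If $\limsup_{a\downarrow0}\vartheta(a)<(4\zeta)^{-d/2}$, then $\limsup_nn^2\pi_{1,B_n}\ge\zeta$ $\Pr$-a.s.
\end{lem}
\begin{proof}
We have $|B_n|F_\pi(\zeta n^{-2})=(1+o(1))(4\zeta)^{d/2}\vartheta(\zeta n^{-2})\log\log n$. In the first case Lemma \ref{lem:min} gives $\Pr[\pi_{1,B_n}>\zeta n^{-2}]\le(\log n)^{-1-c}$. This is summable along $n=\lfloor q^j\rfloor$ for every $q>1$. Since $\pi_{1,B_n}$ decreases in $n$, the limit superior is \Pas at most $q^2\zeta$. Now let $q\downarrow1$.

In the second case let $n_j=j^j$. The events that $\pi>\zeta n_j^{-2}$ on $B_{n_j}\setminus B_{n_{j-1}+1}$ are independent. For large $j$ their probabilities are at least $(j\log j)^{-1+c}$, so infinitely many of them occur. The probability that $\pi\le\zeta n_j^{-2}$ somewhere in $B_{n_{j-1}+1}$ is at most $Cj^{-d}\log j$, which is summable.
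\end{proof}

\section{Path argument}\label{sec:path}
For $x\in\Z^d$ let $x^*$ be a site of $\C$ closest to $x$ in $|\cdot|_\infty$. For $f\in\ell^2(B_n)$ define
\begin{align*}
\tilde f(x)=f(x^*),\qquad\En_a(f)=\sum_{e\colon w_e>a}w_e(\nabla_ef)^2 .
\end{align*}
Let $\Pi_a$ be the spectral projection onto $[0,a]$ of the standard lattice Laplacian $\nabla^*\nabla$ on $\ell^2(\Z^d)$.

\begin{lem}\label{lem:path}
There is a constant $C_0$ such that the following holds on $\Omega_n$ for all $a\le\xi$ and $f\in\ell^2(B_n)$. The function $\tilde f$ vanishes outside $B_{2n}$, and
\begin{gather}
\|\tilde f\|\preceq\|f\|,\qquad\|\nabla\tilde f\|^2\preceq\En_\xi(f),\label{eq:ext}\\
\|(f-\tilde f)\one_{\D_a}\|^2\preceq a^{-1}\En_a(f),\qquad\max_{x\in\D_a}f(x)^2\preceq a^{-1}\En_a(f),\label{eq:diff}\\
\|f\one_{\D_a}\|^2\le(\log n)^{C_0}\bigl(a^{-1}\En_a(f)+\|\Pi_a\tilde f\|^2\bigr),\qquad\|\Pi_a\tilde f\|^2\le(\log n)^{C_0}a^{d/2}\|f\|_1^2 .\label{eq:nash}
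\end{gather}
\end{lem}
\begin{proof}
Every site of $B_{2n}$ is within distance $(\log n)^{2d}<n$ of $\C$. A site outside $B_{2n}$ is therefore closer to $\C$ than to $B_n$, which proves the claim on the support. Also, each site of $B_n$ has $\preceq1$ preimages under $x\mapsto x^*$. Hence $\|\tilde f\|\preceq\|f\|$ and $\|\tilde f\|_1\preceq\|f\|_1$.

If $y\sim x$, then $x^*,y^*\in B_{r_x}(x)$. These two sites are joined by a path in $\C$ of length at most $R_x$, which stays in $B_{2R_x}(x)$. By the Cauchy-Schwarz inequality, $(\tilde f(x)-\tilde f(y))^2$ is at most $R_x$ times the sum of $(\nabla_ef)^2$ along the path. If the path visits a site $v$, then $R_x\ge c(1+|x-v|_\infty)$. Since $\sum_x(1+|x-v|_\infty)^{-d-1}\le C$, we obtain
\begin{align}\label{eq:weighted}
\sum_x\sum_{y\sim x}R_x^{-d-2}\bigl(\tilde f(x)-\tilde f(y)\bigr)^2\le C\,\En_\xi(f).
\end{align}
This completes the proof of \eqref{eq:ext}.

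A site $x\in\D_a\cap B_{2n}$ is the start of an infinite self-avoiding path with conductances greater than $a$. Follow this path until it first meets $\C$. That takes at most $|\mathscr H(x)|\le R_x$ steps and happens in $B_{r_x}(x)$. Then continue inside $\C$ to $x^*$. The resulting paths have length $\preceq1$, so each edge is used by $\preceq1$ of them. The Cauchy-Schwarz inequality gives the first bound in \eqref{eq:diff}. The Dirichlet Green function of $\nabla^*\nabla$ in $B_{2n}$ is at most $C\log n$ because $d\ge2$. Thus $\tilde f(x)^2\le C(\log n)\|\nabla\tilde f\|^2$, and the second bound follows.

Finally, $\|(1-\Pi_a)\tilde f\|^2\le a^{-1}\|\nabla\tilde f\|^2$, and Fourier transformation gives $\|\Pi_a\tilde f\|^2\le Ca^{d/2}\|\tilde f\|_1^2$. Together with the previous bounds this proves \eqref{eq:nash}.
\end{proof}

\begin{lem}\label{lem:compact}
The following holds $\Pr$-a.s. If $f_n\in\ell^2(B_n)$ and $n^2\En(f_n)$ is bounded along a subsequence, then $(\iota_n\tilde f_n)$ is precompact in $L^2(\R^d)$ along that subsequence.
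\end{lem}
\begin{proof}
Fix $p\in(2d/(d+2),2)$. All moments of $R_0$ are finite, so the ergodic theorem gives $\sum_{x\in B_{2n}}R_x^{(d+2)p/(2-p)}\le Cn^d$ \Pas for large $n$. By H\"older's inequality and \eqref{eq:weighted},
\begin{align*}
\|\nabla\tilde f_n\|_p\le Cn^{d/p-d/2}\En(f_n)^{1/2}.
\end{align*}
Hence the piecewise multilinear interpolations of $x/n\mapsto n^{d/2}\tilde f_n(x)$ are bounded in $W_0^{1,p}((-3,3)^d)$. They are precompact in $L^2$ by the Rellich-Kondrachov theorem. Their $L^2$-distance from $\iota_n\tilde f_n$ is at most $C\|\nabla\tilde f_n\|$, which tends to zero by \eqref{eq:ext}.
\end{proof}

\section{Localization of the lowest eigenvectors}\label{sec:first}
\subsection{Decomposition of the box}
Let $\eps\in(0,1/2)$. Choose $\delta\in(0,1/10)$ so small that
\begin{align}\label{eq:eta}
\eta:=n^{-\frac1{2\kappa}+(5+5/\kappa)\delta}\le n^{-11\delta}\qquad\text{and}\qquad(6+5/\kappa)\delta\le\eps .
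\end{align}
We take $n$ so large that $\Omega_n$ and the conclusions of Lemma \ref{lem:deep} hold. In this section
\begin{align*}
T=\T_{a_1}\cap B_n,\qquad U=B_n\setminus T,\qquad f_T=f\one_T,\qquad f_U=f\one_U .
\end{align*}
All neighbors of sites of $T$ lie in $\D_{a_2}$. In particular, no two sites of $T$ are adjacent, and all edges at $T$ have conductance at most $a_1$. By \eqref{eq:diff} and \eqref{eq:ratios},
\begin{align}\label{eq:V}
V(f):=\sum_{z\in T}\sum_{x\sim z}w_{zx}f(x)^2\le2d\,|T|\,a_1\max_{\D_{a_2}}f^2\le\eta\,\En(f).
\end{align}
We have $V(f)=V(f_U)$ and $\En(f_T)=\sum_{z\in T}\pi_zf(z)^2$. The Cauchy-Schwarz inequality gives
\begin{align}\label{eq:cross}
\langle f_T,Hf_U\rangle^2\le\En(f_T)V(f_U)\le\eta\,\En(f_T)\En(f_U),
\end{align}
and therefore
\begin{align}\label{eq:forms}
(1-\sqrt\eta)\bigl(\En(f_T)+\En(f_U)\bigr)\le\En(f)\le(1+\sqrt\eta)\bigl(\En(f_T)+\En(f_U)\bigr).
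\end{align}
Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of the form $\En$ on $\ell^2(U)$. Let $\hat\lambda_k$ be the $k$th smallest entry of the joint list of $(\pi_z)_{z\in T}$ and $(\mu_j)_j$. By the min-max principle,
\begin{align}\label{eq:minmax}
|\lambda_k^{(n)}/\hat\lambda_k-1|\le\sqrt\eta\qquad\text{for all }k.
\end{align}
Finally, if $H\psi=\lambda\psi$, then $(\pi_z-\lambda)\psi(z)=\sum_{x\sim z}w_{zx}\psi(x)$ for $z\in B_n$, whence
\begin{align}\label{eq:onT}
\sum_{z\in T}\frac{(\pi_z-\lambda)^2}{\pi_z\lambda}\,\psi(z)^2\le\frac{V(\psi_U)}\lambda\le\eta\,\frac{\En(\psi_U)}\lambda .
\end{align}

\subsection{Auxiliary lemmas}
Let $P=\sum_j\mathrm e^{-\Lambda_j}\langle\varphi_j,\cdot\rangle\varphi_j$ be the time-one transition operator of the limiting Brownian motion killed outside $Q$. The first lemma is a routine consequence of the invariance principle.

\begin{lem}\label{lem:semigroup}
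The following holds $\Pr$-a.s. If $f_n\in\ell^2(B_n)$ and $\iota_nf_n\to u$ in $L^2$ along a subsequence, then $\iota_n\mathrm e^{-n^2H}f_n\to Pu$ in $L^2$ along that subsequence.
\end{lem}
\begin{proof}
Let $\rho_n(x)\le1$ be the Prokhorov distance between the quenched law of $((X_{n^2t}-x)/n)_{t\le1}$, for the walk started at $x$, and the law of the limiting Brownian motion. By the ergodic theorem, \Pas for every $M$,
\begin{align*}
\limsup_{n\to\infty}\frac1{|B_n|}\sum_{x\in B_n}\rho_n(x)\le\E\Bigl[\sup_{m\ge M}\rho_m(0)\Bigr].
\end{align*}
The right-hand side vanishes as $M\to\infty$. So there are sets $A_n\subseteq B_n$ with $|B_n\setminus A_n|=o(n^d)$ and $\max_{A_n}\rho_n\to0$.

All operators involved are contractions, so we may assume that $u\in C_c(Q)$ and $f_n=n^{-d/2}u(\cdot/n)$. Then $n^{d/2}\mathrm e^{-n^2H}f_n(x)$ is the expectation of the bounded path functional $\chi\mapsto u(\chi_1)\one\{\sup_{t\le1}|\chi_t|_\infty\le1\}$ under the rescaled walk started at $x/n$. For every starting point, this functional is continuous at almost every Brownian path. Hence the expectation converges to $Pu(v)$ whenever $x_n\in A_n$ and $x_n/n\to v\in\overline Q$. As $Pu$ is continuous on $\overline Q$, the convergence is uniform on $A_n$. The remaining sites contribute $o(1)$ to the $L^2$-norm.
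\end{proof}

\begin{lem}\label{lem:bulk}
The following holds $\Pr$-a.s.
\begin{enumerate}[label=(\roman*)]
\item If $f_n\in\ell^2(U)$ and $\En(f_n)/\min(n^{-2},a_0)$ is bounded along a subsequence, then $(\iota_nf_n)$ is precompact in $L^2$ along that subsequence.
\item For every fixed $j$ we have $\min(\mu_j,2a_0)/\min(\Lambda_jn^{-2},2a_0)\to1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{eq:diff} with $a=a_1$ and by \eqref{eq:ratios}, $\|f_n-\tilde f_n\one_U\|\to0$. Since $|T|=o(n^d)$, the functions $\one_U(\lfloor n\,\cdot\rfloor)$ converge to $\one_Q$ in measure. Now apply Lemma \ref{lem:compact}.

(ii) Let $t>0$. For $i\le j$ choose $g_n^i\in\ell^2(B_n)$ with $\iota_ng_n^i\to\varphi_i$. By Lemma \ref{lem:semigroup}, $\|(\mathrm e^{-n^2H}-\mathrm e^{-\Lambda_i})g_n^i\|\to0$. Hence $f_n^i=\one_{[0,\Lambda_j+t]}(n^2H)g_n^i$ also satisfies $\iota_nf_n^i\to\varphi_i$, and so does $(f_n^i)_U$. We use the span of the $(f_n^i)_U$ as a test space. By \eqref{eq:forms} we get $\limsup n^2\mu_j\le\Lambda_j+t$.

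Conversely, suppose that $\mu_j\le(1-t)\min(\Lambda_jn^{-2},2a_0)$ infinitely often. By (i), along a subsequence the first $j$ rescaled eigenvectors of $\En$ on $\ell^2(U)$ converge to an orthonormal family in $L^2(Q)$. Some normalized linear combination $f_n$ of them therefore has a limit $u$ orthogonal to $\varphi_1,\dots,\varphi_{j-1}$. Jensen's inequality and Lemma \ref{lem:semigroup} give the contradiction
\begin{align*}
\mathrm e^{-(1-t)\Lambda_j}\le\mathrm e^{-n^2\En(f_n)}\le\langle f_n,\mathrm e^{-n^2H}f_n\rangle\longrightarrow\langle u,Pu\rangle\le\mathrm e^{-\Lambda_j}.
\end{align*}
Since $t$ was arbitrary, (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:first}}\label{sec:prooffirst}
By Lemma \ref{lem:deep}(ii), for all $k\le n^\delta+1$ we have $\pi_{k,B_n}\le a_0$ and hence $z_{(k,n)}\in T$.

\emph{Part (i).} Both $\hat\lambda_k$ and $\nu_k^{(n)}$ are at most $a_0$. They do not change if each $\mu_j$ and each $\Lambda_jn^{-2}$ is replaced by its minimum with $2a_0$. The claim follows from Lemma \ref{lem:bulk}(ii) and \eqref{eq:minmax}.

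\emph{Part (ii).} Write $\psi=\psi_k^{(n)}$ and $\lambda=\lambda_k^{(n)}$. By Lemma \ref{lem:bulk}(ii) with $j=1$, for large $n$ and all $k$ under consideration,
\begin{align*}
\pi_{k,B_n}\le(1-\eps)\min(\Lambda_1n^{-2},2a_0)\le(1-\eps/2)\mu_1 .
\end{align*}
Thus $\hat\lambda_k=\pi_{k,B_n}$, and
\begin{align}\label{eq:rough}
(1-\sqrt\eta)\,\pi_{k,B_n}\le\lambda\le\pi_{k,B_n}.
\end{align}
For the upper bound we have used the functions supported on the non-adjacent sites $z_{(1,n)},\dots,z_{(k,n)}$ as a test space. We now multiply the eigenvalue equation by $\psi_U$. By \eqref{eq:cross} and $\En(\psi_T)\le2\lambda$,
\begin{align*}
\frac\eps2\,\En(\psi_U)\le\En(\psi_U)-\lambda\|\psi_U\|^2=-\langle\psi_T,H\psi_U\rangle\le\sqrt{2\eta\lambda\,\En(\psi_U)} .
\end{align*}
Hence $\En(\psi_U)\le C\eta\lambda$ and $\|\psi_U\|^2\le\En(\psi_U)/\mu_1\le C\eta$. In particular, the right-hand side of \eqref{eq:onT} is at most $C\eta^2$.

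By \eqref{eq:eta} we have $\sqrt\eta=o(N^{-5\delta})$. Lemma \ref{lem:deep}(iii) and \eqref{eq:rough} thus give $(\pi_z-\lambda)^2/(\pi_z\lambda)\ge cN^{-10\delta}$ for all $z\in T\setminus\{z_{(k,n)}\}$. Consequently,
\begin{align*}
1-\psi(z_{(k,n)})^2\le C\eta+CN^{10\delta}\eta^2\le C\eta .
\end{align*}
The summand $z=z_{(k,n)}$ in \eqref{eq:onT} now shows that $1-\lambda/\pi_{k,B_n}\le C\eta$. By \eqref{eq:eta}, $C\eta\le n^{-1/(2\kappa)+\eps}$ for large $n$, which proves \eqref{eq:loc}.

\emph{Part (iii).} Write $\psi=\psi_1^{(n)}$ and $\lambda=\lambda_1^{(n)}$. Along the subsequence, $n^2\lambda\to\Lambda_1$ by part (i), so $\liminf\pi_{1,B_n}/\lambda>1$. Since $\En(\psi_U)\le2\lambda$ by \eqref{eq:forms}, inequality \eqref{eq:onT} gives $\|\psi_T\|\to0$. Moreover $\lambda\le\pi_{1,B_n}\le a_0$, so $(\iota_n\psi)$ is precompact by Lemma \ref{lem:bulk}(i). Every limit point $u$ is nonnegative and normalized, and $Pu=\mathrm e^{-\Lambda_1}u$ by Lemma \ref{lem:semigroup}. Hence $u=\varphi_1$.\qed

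\subsection{Proof of Corollary \ref{cor}}\label{sec:proofcor}
(a) By Lemma \ref{lem:min} and \eqref{eq:reg}, $n^2\pi_{1,B_n}$ tends to zero in probability if $a^{-1/4}F(a)\to\infty$, and to infinity if $a^{-1/4}F(a)\to0$. Theorem \ref{thm:first}(ii) with small $\eps$ and Theorem \ref{thm:first}(iii) give the two sufficiency statements.

Suppose that $a_i^{-1/4}F(a_i)$ stays bounded along some sequence $a_i\downarrow0$. Along $n=\lceil(2\Lambda_1/a_i)^{1/2}\rceil$, the probability of $\{\pi_{1,B_n}>2\Lambda_1n^{-2}\}$ is then bounded away from zero. On these events $\|\psi_1^{(n)}\|_\infty\to0$, so localization in probability fails. If instead $a_i^{-1/4}F(a_i)$ stays away from zero, then so does the probability of $\{\pi_{1,B_n}\le\Lambda_1n^{-2}/2\}$ along $n=\lfloor(\Lambda_1/(2a_i))^{1/2}\rfloor$. On these events $\|\psi_1^{(n)}\|_\infty\to1$, so homogenization in probability fails.

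(b) Apply Lemma \ref{lem:LIL} with $\zeta$ slightly below $\Lambda_1$ in the first case and slightly above $\Lambda_1$ in the second. Then use Theorem \ref{thm:first}(ii) and (iii), respectively.

(c) By Lemma \ref{lem:min}, $n^2\pi_{1,B_n}$ converges in law to $W$, which has no atom at $\Lambda_1$. Both claims follow from Theorem \ref{thm:first}.\qed

\section{Localization of higher eigenvectors}\label{sec:higher}
In this section $F$ is as in Theorem \ref{thm:higher}. The main step is the following proposition, in which $K$ and $K'$ are given by \eqref{eq:K}.

\begin{prop}\label{prop}
For every $\eps>0$ there is $c_0>0$ such that the following holds for $n$ large enough. Let $\lambda>0$ satisfy
\begin{align}\label{eq:mott}
K\ge1\qquad\text{and}\qquad(K+K')\lambda^{d/2}\le n^{-\eps}.
\end{align}
Then with probability at least $1-n^{-c_0}$, all but at most $n^{-c_0}K$ sites of $\T_\lambda\cap B_n$ carry an $n^{-c_0}$-localized eigenvector.
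\end{prop}

We will use the spectral averaging formula for rank-one perturbations \cite{SW} in the following form. For a real symmetric matrix $M$, a vector $b$ and a Borel set $S\subseteq\R$ with Lebesgue measure $|S|$,
\begin{align}\label{eq:average}
\int_\R\bigl\|\one_S(M+t\,bb^{\mathsf T})\,b\bigr\|^2\dd t\le|S| .
\end{align}

\subsection{Decomposition of the operator}
Condition \eqref{eq:mott} implies $n^{-1/\gamma}\le\lambda\le n^{-1}$. All estimates below are uniform in $\lambda$. With $C_0$ from Lemma \ref{lem:path}, we now set
\begin{align*}
\delta=\min\Bigl(\frac\eps3,\frac\gamma{2d+2}\Bigr),\qquad a=\lambda(\log n)^{C_0+4d+2},\qquad a'=\lambda n^\delta,\qquad m=\lceil n^\delta\rceil .
\end{align*}
Then $F(a)\preceq F(\lambda)$, $F(a')\le n^{-\gamma/2}$, $m^dF(a')\le1$ and $\lambda m\le n^{-\delta}$. From here on,
\begin{align*}
T=\T_a\cap B_n,\qquad U=B_n\setminus T,\qquad\B=\{e\colon w_e\le a,\ e\text{ has an endpoint in }T\}.
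\end{align*}
Let $I$ be the set of those components of $\T_{a'}$, with respect to all lattice edges, that meet $T$. For $D\in I$ let $\partial D\subset\D_{a'}$ be its outer vertex boundary and $\overline D=D\cup\partial D$. Let $\B_D$ be the set of edges of $\B$ with an endpoint in $D$. The sets $\B_D$ partition $\B$, and $D\cap\overline{D'}=\emptyset$ for $D\ne D'$. Put $Y=B_n\cap\bigcup_{D\in I}\partial D$, which is a subset of $U$.

Let $\Omega_n'$ be the event that $\Omega_n$ occurs, that $|T|\le n^{\delta/16}K$, and that every cube of side $3m$ in $B_{2n}$ contains at most $(\log n)^2$ edges with conductance at most $a'$. Lemma \ref{lem:peierls} gives $\E|T|\preceq K$. A binomial variable with bounded mean exceeds $j$ with probability at most $C^j/j!$. Hence
\begin{align}\label{eq:good}
1-\Pr[\Omega_n']\preceq n^{-\delta/16}.
\end{align}
On $\Omega_n'$ we have $|I|\le n^{\delta/16}K$ and $|D|\le(\log n)^{2d}$ for all $D\in I$. Each site of $Y$ is an endpoint of an edge with conductance at most $a'$, so every cube of side $m$ contains $\preceq1$ sites of $Y$.

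Let $\mathcal G$ be the $\sigma$-algebra generated by the variables $\one\{w_e\le a\}$ and $w_e\one\{e\notin\B\}$. All sets just defined and the event $\Omega_n'$ are $\mathcal G$-measurable. Given $\mathcal G$, the conductances $(w_e)_{e\in\B}$ are independent with density $F'/F(a)$ on $(0,a]$. By \eqref{eq:reg},
\begin{align}\label{eq:density}
\frac{tF'(t)}{F(a)}\le\kappa\ \text{ for a.e.\ }t\le a,\qquad\text{and the density of $1/w_e$ is at most }\kappa a .
\end{align}
Until the end of the proof of Lemma \ref{lem:fm} we work on $\Omega_n'$. We write $\Pr'$ and $\E'$ for probability and expectation given $\mathcal G$. For $J\subseteq I$ define
\begin{align*}
\B_J=\bigcup_{D\in J}\B_D,\qquad H_J=H-\sum_{e\in\B\setminus\B_J}w_e\,b_eb_e^{\mathsf T}.
\end{align*}
Thus $H_I=H$. The operator $H_\emptyset$ is $\mathcal G$-measurable and leaves $\ell^2(T)$ and $\ell^2(U)$ invariant. Its semigroup is sub-Markovian, and $\langle f,H_\emptyset f\rangle\ge\En_a(f)$. Let $(t_j,\phi_j)$ be its eigenvalues and orthonormal eigenvectors on $\ell^2(U)$, and put $g=(H_\emptyset+\lambda)^{-1}$. All kernels are extended by zero outside $B_n$.

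\subsection{Auxiliary lemmas}
\begin{lem}\label{lem:kernel}
We have $\sum_j\mathrm e^{-t_j/\lambda}\phi_j(y)^2\preceq\lambda^{d/2}$ for all $y\in U$, and $\lambda\|\one_Yg\one_Y\|\preceq n^{-\delta}$.
\end{lem}
\begin{proof}
The first bound follows by Nash's argument. The function $f_t=\mathrm e^{-tH_\emptyset}\delta_y$ is supported in $\D_a$ and has $\|f_t\|_1\le1$. By \eqref{eq:nash},
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|f_t\|^2\le-2\En_a(f_t)\le-\frac{2a}{(\log n)^{C_0}}\Bigl(\|f_t\|^2-(\log n)^{2C_0}a^{d/2}\Bigr).
\end{align*}
Therefore $\|f_{1/(2\lambda)}\|^2\le(\log n)^{2C_0}a^{d/2}+\mathrm e^{-(\log n)^2}\preceq\lambda^{d/2}$.

For the second bound let $f\in\ell^2(B_n)$, and tile $\Z^d$ by cubes $A$ of side $m$. Any two sites of $A$ are joined in $A$ by a path of length at most $dm$. Hence
\begin{align*}
\max_A\tilde f^2\le2m^{-d}\|\tilde f\one_A\|^2+2dm\sum_{e\subset A}(\nabla_e\tilde f)^2 .
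\end{align*}
Summing over the cubes gives $\|\tilde f\one_Y\|^2\preceq m^{-d}\|\tilde f\|^2+m\|\nabla\tilde f\|^2$. Since $Y\subset\D_{a'}$, the bounds \eqref{eq:ext} and \eqref{eq:diff} yield
\begin{align*}
\lambda\|f\one_Y\|^2\preceq\Bigl(\frac\lambda{a'}+\lambda m\Bigr)\En_a(f)+m^{-d}\lambda\|f\|^2\preceq n^{-\delta}\langle f,(H_\emptyset+\lambda)f\rangle .
\end{align*}
This says that $\lambda\|\one_Yg^{1/2}\|^2\preceq n^{-\delta}$.
\end{proof}

For an energy $E$ outside the spectrum of $H_\emptyset$ let $G=(H_\emptyset-E)^{-1}$. Define a symmetric matrix $h$ on $I$ by $h(D,D)=0$ and
\begin{align*}
h(D,D')=\lambda\max\bigl\{|G(y,y')|\colon y\in\overline D,\ y'\in\overline{D'}\bigr\}\qquad(D\ne D').
\end{align*}

\begin{lem}\label{lem:hop}
There is a $\mathcal G$-measurable set $\mathcal R\subseteq(0,8d\lambda]$ with $|\mathcal R|\preceq\lambda n^{-\delta}$ such that the following holds for all $E\in(0,8d\lambda]\setminus\mathcal R$. The resolvent $G$ exists and $\|h\|\preceq n^{-\delta}$. Moreover, there is $v\in[0,\infty)^I$ with $\|v\|^2\le n^{-\delta}|I|$ such that for all $D\in I$,
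\begin{align}\label{eq:source}
E\|Gb_e\|\le C(1+v_D)\quad(e\in\B_D),\qquad E\|G\delta_x\|\preceq n^{-\delta/2}+v_D\quad(x\in\partial D\cap B_n).
\end{align}
\end{lem}
\begin{proof}
\emph{Step 1: the part on $T$.} On $\ell^2(T)$, the operator $H_\emptyset$ is a direct sum over the finite $a$-clusters $A$ that meet $B_n$. Each of them lies in some $D\in I$. A normalized eigenvector on $A\cap B_n$ with nonzero eigenvalue vanishes somewhere on $A$ or changes sign there. Following a path in $A$ from a point of maximal modulus, we see that its energy is at least $a/|A|^2\ge16d\lambda$. Therefore $\|G\one_T\|\le1/E$ for $0<E\le8d\lambda$. Further, $G\delta_y$ is supported in $D$ if $y\in T\cap D$. So only sites $y,y'\in U$ contribute to $h$.

\emph{Step 2: the exceptional energies.} For $y\in U$ and $D\in I$ put
\begin{align*}
\omega(y)^2=\sum_j\mathrm e^{-t_j/\lambda}\,\frac\lambda{|t_j-E|}\,\phi_j(y)^2,\qquad\omega_D^2=\sum_{y\in\overline D\cap U}\omega(y)^2 .
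\end{align*}
Let $\mathcal R$ be the set of those $E\in(0,8d\lambda]$ that violate one of the conditions
\begin{align}\label{eq:nonres}
\min_j|t_j-E|\ge\frac{\lambda n^{-\delta}}{1+K'},\qquad\sum_{D\in I}\omega_D^2\le n^\delta|I|\lambda^{d/2}.
\end{align}
Summing the first bound of Lemma \ref{lem:kernel} over $y$ shows that $\preceq K'$ of the $t_j$ lie below $9d\lambda$. The first condition thus fails on a set of measure $\preceq\lambda n^{-\delta}$. On the set where it holds, $\int|t_j-E|^{-1}\dd E\le C\log n$ for every $j$, and hence $\int\omega_D^2\dd E\preceq\lambda^{1+d/2}$. Markov's inequality gives $|\mathcal R|\preceq\lambda n^{-\delta}$.

\emph{Step 3: proof of \eqref{eq:source}.} On $\ell^2(U)$ we write
\begin{align*}
G=\int_0^{1/\lambda}\mathrm e^{-t(H_\emptyset-E)}\dd t+\mathrm e^{-(H_\emptyset-E)/\lambda}\,G .
\end{align*}
The kernel of the first term lies between $0$ and $\mathrm e^{8d+1}g$. We expand the second term in the $\phi_j$. For $y,y'\in U$, the Cauchy-Schwarz inequality, \eqref{eq:nonres} and $\lambda g^2\le g$ give
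\begin{align}
\lambda|G(y,y')|&\le C\lambda g(y,y')+C\omega(y)\omega(y'),\label{eq:G1}\\
\lambda\|G\delta_y\|&\le C\sqrt{\lambda g(y,y)}+C\sqrt{n^\delta(1+K')}\;\omega(y).\label{eq:G2}
\end{align}
Put $v_D=\sqrt{n^\delta(1+K')}\,\omega_D$. By \eqref{eq:nonres} and \eqref{eq:mott}, $\|v\|^2\le n^{2\delta-\eps}|I|\le n^{-\delta}|I|$. We always have $\lambda g(y,y)\le1$, and $\lambda g(y,y)\preceq n^{-\delta}$ for $y\in Y$ by Lemma \ref{lem:kernel}. So \eqref{eq:source} follows from \eqref{eq:G2} and Step 1.

\emph{Step 4: the norm of $h$.} If $y'\notin D$, then $(H_\emptyset+\lambda)g(\cdot,y')=0$ on $D\cap B_n$. By the maximum principle, $g(\cdot,y')$ attains its maximum over $\overline D$ on $\partial D$. We apply this in both variables. With \eqref{eq:G1} we obtain
\begin{align*}
h(D,D')\le C\lambda\sum_{x\in\partial D}\sum_{x'\in\partial D'}g(x,x')+C\omega_D\omega_{D'} .
\end{align*}
The incidence matrix $(\one\{x\in\partial D\})_{D\in I,x\in Y}$ has row sums $\preceq1$ and column sums at most $2d$, so its norm is $\preceq1$. The norm of a nonnegative matrix is monotone in its entries. Hence
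\begin{align*}
\|h\|\preceq\lambda\|\one_Yg\one_Y\|+\sum_D\omega_D^2\preceq n^{-\delta}+n^{2\delta}K\lambda^{d/2}\preceq n^{-\delta},
\end{align*}
where the last step uses \eqref{eq:mott} and $3\delta\le\eps$.
\end{proof}

\subsection{Fractional moments}
Let $Z$ be the set of sites $z\in T$ without a neighbor in $\T_{a'}$. For $z\in Z$ the singleton $\{z\}$ belongs to $I$ and $\B_{\{z\}}=\mathfrak N_z$. Let $H^z=H_{I\setminus\{\{z\}\}}$ be the operator obtained from $H$ by deleting the edges at $z$. Put
\begin{align*}
\Gamma_z(E)=E\max_{x\in B_n,\,x\sim z}\|(H^z-E)^{-1}\delta_x\|,\qquad S_z=\{E\in(0,8d\lambda]\colon\Gamma_z(E)>n^{-\delta/4}\},
\end{align*}
with $\Gamma_z=\infty$ on the spectrum of $H^z$. The set $S_z$ does not depend on the conductances in $\mathfrak N_z$.

\begin{lem}\label{lem:fm}
We have $\sum_{z\in Z}\E'|S_z|\preceq\lambda n^{-\delta/4}|I|$.
\end{lem}
\begin{proof}
Fix $E\in(0,8d\lambda]\setminus\mathcal R$ and let $s=1-1/\log n$. Distinguishing whether or not $t\ge n^{-2d}$, we see that
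\begin{align}\label{eq:s}
t^s\le\mathrm e^{2d}\,(t+n^{-2d})\qquad\text{for all }t\ge0 .
\end{align}
In particular, the matrix $h_s=(h(D,D')^s)_{D,D'}$ satisfies $\|h_s\|\le C\|h\|+Cn^{-2d}|I|\preceq n^{-\delta}$.

\emph{Step 1: the resistance matrix.} For $J\subseteq I$ consider the symmetric matrix
\begin{align*}
M_J(e,e')=w_e^{-1}\one\{e=e'\}+\langle b_e,Gb_{e'}\rangle\qquad(e,e'\in\B_J).
\end{align*}
Its determinant is a nonzero polynomial in the variables $1/w_e$, so it is $\Pr'$-a.s.\ invertible. By the Woodbury identity, $H_J-E$ is then invertible and
\begin{align}\label{eq:woodbury}
(H_J-E)^{-1}\delta_x=G\delta_x-\sum_{e,e'\in\B_J}\langle b_e,G\delta_x\rangle\,M_J^{-1}(e,e')\,Gb_{e'} .
\end{align}
We write $[\,\cdot\,]_{DD'}$ for the block with rows in $\B_D$ and columns in $\B_{D'}$, and we set
\begin{align*}
\tau_J(D,D')=\lambda^{-s}\,\E'\bigl\|[M_J^{-1}]_{DD'}\bigr\|^s\qquad(D,D'\in J).
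\end{align*}

\emph{Step 2: diagonal blocks.} By the Schur complement formula, $[M_J^{-1}]_{DD}$ is the inverse of $\mathrm{diag}(w_e^{-1})_{e\in\B_D}+\Sigma$. Here $\Sigma$ is symmetric and does not depend on the conductances in $\B_D$. We average over these conductances only. Apply \eqref{eq:average} to each coordinate vector and use \eqref{eq:density}. This shows that the expected number of eigenvalues of $\mathrm{diag}(w_e^{-1})+\Sigma$ in $[-1/t,1/t]$ is at most $2\kappa a|\B_D|/t$. The same quantity bounds the probability that $\|[M_J^{-1}]_{DD}\|\ge t$. Integration gives
\begin{align}\label{eq:apriori}
\E'\Bigl[\bigl\|[M_J^{-1}]_{DD}\bigr\|^s\Bigm|(w_e)_{e\notin\B_D}\Bigr]\le\frac{(2\kappa a|\B_D|)^s}{1-s}\preceq\lambda^s .
\end{align}

\emph{Step 3: off-diagonal blocks.} For $D\ne D'$, block inversion gives
\begin{align*}
[M_J^{-1}]_{DD'}=-[M_J^{-1}]_{DD}\sum_{D''\in J\setminus\{D\}}[M_J]_{DD''}\,[M_{J\setminus\{D\}}^{-1}]_{D''D'} .
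\end{align*}
The sum does not depend on the conductances in $\B_D$, and $\|[M_J]_{DD''}\|\preceq h(D,D'')/\lambda$. We use \eqref{eq:apriori} and the subadditivity of $t\mapsto t^s$. There is a number $q\preceq1$, independent of $J$, such that $\tau_J(D,D)\le q$ and
\begin{align*}
\tau_J(D,D')\le q\sum_{D''\in J\setminus\{D\}}h_s(D,D'')\,\tau_{J\setminus\{D\}}(D'',D')\qquad(D\ne D').
\end{align*}
For large $n$ we have $q\|h_s\|\le1/2$. The nonnegative matrix $\Theta=q\sum_{i\ge0}(qh_s)^i$ then satisfies $\|\Theta\|\le2q$ and $\Theta=q\,\mathrm{Id}+qh_s\Theta$. Induction on $|J|$ shows that $\tau_J(D,D')\le\Theta(D,D')$ for all $J$.

\emph{Step 4: summation over the traps.} Let $z\in Z$, $D=\{z\}$ and $J=I\setminus\{D\}$. By \eqref{eq:woodbury} and \eqref{eq:source},
\begin{align*}
\Gamma_z(E)\preceq n^{-\delta/2}+v_D+\sum_{D',D''\in J}h(D,D')\,\lambda^{-1}\bigl\|[M_J^{-1}]_{D'D''}\bigr\|\,(1+v_{D''}).
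\end{align*}
We take the power $s$ and the expectation, and we sum over $z$. Let $\one_I$ be the constant vector in $\R^I$. With \eqref{eq:s} and $\|v\|^2\le n^{-\delta}|I|$ we find
\begin{align*}
\sum_{z\in Z}\E'[\Gamma_z(E)^s]\preceq n^{-\delta/2}|I|+\langle\one_I,v\rangle+\langle\one_I,h_s\Theta(\one_I+v)\rangle\preceq n^{-\delta/2}|I| .
\end{align*}
By Markov's inequality, $\sum_{z\in Z}\Pr'[E\in S_z]\preceq n^{-\delta/4}|I|$. It remains to integrate over $E$. The energies in $\mathcal R$ contribute at most $|\mathcal R|\,|I|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Let $z\in Z$ satisfy $\pi_z\le2d\lambda$. We first claim that $z$ carries a $Cn^{-\delta/4}$-localized eigenvector as soon as $H$ has an eigenvalue $E\in[\pi_z/4,4\pi_z]\setminus S_z$. Let $\psi$ be any normalized eigenvector for $E$, and put $u=\psi-\psi(z)\delta_z$. The eigenvalue equation away from $z$ reads
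\begin{align*}
(H^z-E)u=\sum_{x\in B_n,\,x\sim z}w_{zx}\bigl(\psi(z)-\psi(x)\bigr)\delta_x .
\end{align*}
Hence $\|u\|\le2\pi_z\Gamma_z(E)/E\le8n^{-\delta/4}$. In particular, no eigenvector for $E$ vanishes at $z$, so $E$ is simple. The equation at $z$ gives $|\pi_z-E|\,|\psi(z)|\le\pi_z\|u\|$. This proves the claim.

For $z\in Z$ let $A_z$ be the event that $\lambda n^{-\delta/16}\le\pi_z\le2d\lambda$ and that all eigenvalues of $H$ in $[\pi_z/4,4\pi_z]$ belong to $S_z$. The spectral measure $\varrho$ of $H$ at $\delta_z$ has mean $\pi_z$ and second moment $\|H\delta_z\|^2\le2\pi_z^2$. Therefore
\begin{align*}
\int_{[\pi_z/4,\,4\pi_z]}E\,\varrho(\mathrm dE)\ge\pi_z-\frac{\pi_z}4-\frac{2\pi_z^2}{4\pi_z}=\frac{\pi_z}4 .
\end{align*}
Since $H\delta_z=\sum_{e\in\mathfrak N_z}\pm w_eb_e$, on $A_z$ we obtain
\begin{align*}
\frac{\pi_z^2}{16}\le\langle\delta_z,\one_{S_z}(H)H\delta_z\rangle^2\le\|\one_{S_z}(H)H\delta_z\|^2\le\pi_z\sum_{e\in\mathfrak N_z}w_e\|\one_{S_z}(H)b_e\|^2 .
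\end{align*}
For $e\in\mathfrak N_z$ the set $S_z$ does not depend on $w_e$. Integrating first over $w_e$ and using \eqref{eq:density} and \eqref{eq:average}, we get $\E'[w_e\|\one_{S_z}(H)b_e\|^2]\le\kappa\,\E'|S_z|$. By Lemma \ref{lem:fm}, on $\Omega_n'$,
\begin{align}\label{eq:Az}
\sum_{z\in Z}\Pr'[A_z]\le\frac{Cn^{\delta/16}}\lambda\sum_{z\in Z}\E'|S_z|\preceq n^{-\delta/8}K .
\end{align}

A site of $\T_\lambda\cap Z$ has all incident conductances at most $\lambda$, so it satisfies $\pi_z\le2d\lambda$. A site $z\in\T_\lambda\cap B_n$ can therefore fail to carry a $Cn^{-\delta/4}$-localized eigenvector only in three ways.
\begin{enumerate}
\item It does not belong to $Z$. By Lemma \ref{lem:peierls}, the expected number of such sites is at most $CKF(a')\le Cn^{-\gamma/2}K$.
\item It satisfies $\pi_z<\lambda n^{-\delta/16}$. Since $n^{-1/\gamma}\le\lambda\le n^{-1}$, the expected number of such sites is at most $Cn^dF(\lambda n^{-\delta/16})^{2d}=n^{-d\gamma\delta/8+o(1)}K$.
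\item It belongs to $Z$ and $A_z$ occurs. This is covered by \eqref{eq:Az}.
\end{enumerate}
The proposition follows from Markov's inequality and \eqref{eq:good} if $c_0$ is small enough.\qed

\subsection{Proof of Theorem \ref{thm:higher}}
We may assume that $\eps<\beta$. If $K=n^b$ with $0\le b\le\beta-\eps/2$, then $\lambda^{d/2}=n^{-(d-b)/(4\gamma)+o(1)}$ uniformly in $b$. Thus
\begin{align*}
K\lambda^{d/2}=n^{b-\frac{d-b}{4\gamma}+o(1)},\qquad K'\lambda^{d/2}=n^{d-\frac{d-b}{2\gamma}+o(1)} .
\end{align*}
The exponents are negative for $b<d/(1+4\gamma)$ and for $b<d(1-2\gamma)$, respectively, and $\beta$ is the smaller of these two numbers. Hence \eqref{eq:mott} holds with some $\eps'>0$ in place of $\eps$ whenever $1\le K\le n^{\beta-\eps/2}$. Let $c_0$ be the corresponding constant of Proposition \ref{prop}. Choose $0<\alpha\le\min(\eps/2,c_0/4)$. If $\gamma<1/4$, require also that $3\alpha\le d/2-2d\gamma$.

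Given $k\le n^{\beta-\eps}$, choose $\lambda$ such that $K=kn^\alpha$, and put $\lambda_-=\frac12\lambda(\log n)^{-C_0}$. By \eqref{eq:reg}, the number of even sites of $B_n$ with $\pi_z\le\lambda_-$ is binomial with mean at least $K(\log n)^{-C}$. By the inequalities of Chebyshev and Markov, the following hold with probability at least $1-Cn^{-\alpha/2}$:
\begin{itemize}
\item at least $k$ even sites of $B_n$ satisfy $\pi_z\le\lambda_-$;
\item $|\T_\lambda\cap B_n|\le n^\alpha K$;
\item $\Omega_n$ and the conclusion of Proposition \ref{prop} are true.
\end{itemize}
The first property implies that $z_{(1,n)},\dots,z_{(k,n)}\in\T_\lambda$. As $n^{-c_0}K\le kn^{-3\alpha}$, this proves (i).

Now let $\gamma<1/4$, and let $\mathcal J$ be the set of $j\le k$ with $\|\psi_j\|_\infty^2<1-n^{-c_0}$, where $\psi_j=\psi_j^{(n)}$. The first property and the min-max principle give $\lambda_k^{(n)}\le\lambda_-$. By \eqref{eq:nash} at level $\lambda$, every $j\le k$ therefore satisfies
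\begin{align}\label{eq:count}
1\le\|\psi_j\one_{\T_\lambda}\|^2+\tfrac12+(\log n)^{C_0}\|\Pi_\lambda\tilde\psi_j\|^2 .
\end{align}
If $z$ carries an $n^{-c_0}$-localized eigenvector, then this eigenvector is, up to its sign, a member of the eigenbasis with index outside $\mathcal J$. Hence $\sum_{j\in\mathcal J}\psi_j(z)^2\le n^{-c_0}$. At any other site the sum is at most one. It follows that
\begin{align*}
\sum_{j\in\mathcal J}\|\psi_j\one_{\T_\lambda}\|^2\le n^{\alpha-c_0}K+n^{-c_0}K\le2kn^{-2\alpha}.
\end{align*}
Next we compute the Hilbert-Schmidt norm of the linear map $f\mapsto\Pi_\lambda\tilde f$ in the basis $(\delta_x)_{x\in B_n}$. By \eqref{eq:nash} and $\lambda\le1/n$,
\begin{align*}
\sum_{j\in\mathcal J}\|\Pi_\lambda\tilde\psi_j\|^2\preceq n^d\lambda^{d/2}=K\lambda^{d/2-2d\gamma+o(1)}\le kn^{-2\alpha+o(1)}.
\end{align*}
Summing \eqref{eq:count} over $\mathcal J$ gives $|\mathcal J|\le kn^{-\alpha}$ for large $n$. The theorem holds with $c=\alpha/3$.\qed

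\end{document}
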